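\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\sM}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Periodic critical points and length spectrum rigidity]{Periodic critical points and a short proof of length spectrum rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Xie proved that only finitely many conjugacy classes of rational maps of a given degree, other than flexible Latt\`es maps, can share a length spectrum. We give a short self-contained proof. When a map is paired with its complex conjugate, prescribing the lengths makes certain products of multipliers invertible on a complex algebraic variety, and this bounds the periods of critical points on that variety. This observation replaces the homoclinic orbits, Sullivan's rigidity theorem and the real algebraic geometry of the original proof. What remains is McMullen's rigidity theorem, which we prove in full, along classical lines, from the Riemann--Hurwitz formula and the residue theorem.

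We also show that the number of periods needed and the number of conjugacy classes are bounded in terms of the degree alone. This answers a question of Ji and Xie.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Length spectrum as moduli}
Fix an integer $d\geq 2$. All varieties in this paper are quasi-projective over $\C$, possibly reducible, and are identified with their sets of complex points. The endomorphisms of $\P^1$ of degree $d$ form an affine variety $\Rat_d$. There is a morphism $\Psi:\Rat_d\to\sM_d$ onto an affine variety, the moduli space, whose fibers are the conjugacy classes \cite[Theorem 4.36]{Sil07}.

A map $f\in\Rat_d$ is \emph{flexible Latt\`es} if $f\circ\pi=\pi\circ[n]$ for some elliptic curve $E$, some morphism $\pi:E\to\P^1$ of degree $2$ and some integer $n$; see \cite{Mil06}. We write $\FL_d$ for the set of these maps.\footnote{The definition in \cite{JX23} does not restrict the degree of $\pi$. This can only enlarge $\FL_d$, so our results also hold with that definition.}

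For $n\geq1$, let $s_n(f)$ be the multiset of the multipliers of $f^n$ at its $N_n:=d^n+1$ fixed points, listed with multiplicity, and let $L_n(f)$ be the multiset of their absolute values. The sequences $(s_n(f))_{n\geq1}$ and $L(f):=(L_n(f))_{n\geq1}$ are the \emph{multiplier spectrum} and the \emph{length spectrum} of $f$. Our aim is a short proof of the following result \cite[Theorem 1.5]{JX23}.

\begin{thm}[Ji--Xie]\label{thmlength}
For every $g\in\Rat_d$, the set
$$\{f\in\Rat_d\setminus\FL_d\mid L(f)=L(g)\}$$
consists of finitely many conjugacy classes.
\end{thm}

The corresponding statement for the multiplier spectrum is due to McMullen \cite{McM87}, and it is contained in Theorem \ref{thmlength}. Lengths have been regarded as harder to handle, because the level sets of $L_n$ need not even be real algebraic; see \cite[Theorem 8.10]{JX23} and the survey \cite[Section 4]{Xie25}.

The proof in \cite{JX23}, which is the only earlier one we know, has three stages. A descending chain condition for a class of semialgebraic sets first produces a real analytic arc of maps with constant lengths. Next, the multipliers are shown to be constant on the arc. This uses horseshoes, Sullivan's rigidity theorem for conformal repellers \cite{Sul86}, and a criterion for exceptional maps in terms of homoclinic orbits. Finally, McMullen's theorem is applied. We will see that the first two stages can be replaced by one paragraph of algebra.

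\subsection{Rigidity of algebraic families}
An \emph{algebraic family} over a variety $\La$ is a morphism $\La\to\Rat_d$, $t\mapsto f_t$. It is \emph{isotrivial} if all the $f_t$ are conjugate. We say that it has \emph{bounded critical periods} if there is an integer $M$ such that, for every $t\in\La$, every periodic critical point of $f_t$ has exact period at most $M$. We use McMullen's theorem in the following form.

\begin{thm}[McMullen]\label{thmfamily}
In an algebraic family with bounded critical periods, the members that are not flexible Latt\`es belong to finitely many conjugacy classes.
\end{thm}

In \cite{McM87} the hypothesis is stability, which is well known to be equivalent to ours, and the proof appeals to Thurston's rigidity theorem \cite{DH93}. Ji and Xie gave two other proofs, one through degenerations and the Berkovich line, and one through Sullivan's theorem. We do not assume any of these results. We include a complete proof of Theorem \ref{thmfamily}, in which Julia sets, normal families, quasiconformal maps and Teichm\"uller spaces play no role.

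\subsubsection{Strategy of the proof of Theorem \ref{thmlength}}
Suppose for this outline that $g$ has no periodic critical point. The product $h_n(f)$ of the elements of $s_n(f)$ is a regular function on $\Rat_d$, and $h_n(g)\neq0$. Let $\overline f$ be obtained from $f$ by conjugating the coefficients. If $L(f)=L(g)$, then $(f,\overline f)$ lies on the complex variety
$$W=\{(f_1,f_2)\in\Rat_d^2\mid h_n(f_1)h_n(f_2)=|h_n(g)|^2\text{ for all }n\geq1\}.$$
We make no claim about the individual lengths at the other points of $W$. It is enough that $h_n(f_1)$ never vanishes on $W$. This says that $f_1$ never has a periodic critical point, so Theorem \ref{thmfamily} applies to the first projection $W\to\Rat_d$.

Theorem \ref{thmfamily} reduces to the case of a non-isotrivial family over a curve, and is then proved in two steps. In Step 1, we show that the critical orbits are finite. Otherwise a critical orbit would give infinitely many non-constant maps from the curve to $\P^1\setminus\{0,1,\infty\}$. In Step 2, a residue computation shows that a non-trivial deformation preserving finite critical orbits yields a quadratic differential fixed by push-forward. Only flexible Latt\`es maps have such a differential.

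\subsubsection{Relation to earlier work}
The new ingredient is the passage from lengths to bounded critical periods. The pair $(f,\overline f)$ itself has been used before: it appears through Weil restriction in \cite[Section 8.1]{JX23}, and in the equidistribution arguments of \cite{JXZ23} and \cite{Zha26}.

The ideas in the proof of Theorem \ref{thmfamily} are not ours. Step 1 is McMullen's argument \cite{McM87}, in the form used by Dujardin and Favre \cite[Theorem 2.5]{DF08}. Step 2 is Thurston's contraction principle \cite{DH93}, in the infinitesimal form developed by Epstein \cite{Eps99}; see also Buff--Epstein \cite{BE09} and Levin--Shen--van Strien \cite{LSS17}.

\subsection{A uniform version}
Ji and Xie asked whether Theorem \ref{thmlength} holds with finitely many periods and with a bound depending only on $d$ \cite[Question 1.6]{JX23}. Our method gives a positive answer, and it allows a bounded number of errors. We say that $L_n(f)$ and $L_n(g)$ \emph{agree up to $e$ terms} if they have a common sub-multiset with at least $N_n-e$ elements.

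\begin{thm}\label{thmuniform}
Let $e\geq0$ be an integer, and let $I$ be a set of positive integers containing a multiple of every positive integer. There is $N=N(d,e,I)$ with the following property. For every $g\in\Rat_d$, the maps $f\in\Rat_d\setminus\FL_d$ such that $L_n(f)$ and $L_n(g)$ agree up to $e$ terms for all $n\in I$ with $n\leq N$ belong to at most $N$ conjugacy classes.
\end{thm}

The question of Ji and Xie is the case $e=0$, $I=\{1,2,3,\dots\}$. The case $I=\{n!\mid n\geq1\}$ contains \cite[Theorem 8.25]{JX23}, which is the stronger statement from which they deduce Theorem \ref{thmlength}. Our constant $N$ comes from Noetherianity and is not explicit. The results of \cite{JX23} on marked spectra and on Milnor's conjectures are not treated here.

\subsection{Organization of the paper}
Section \ref{secquad} contains the facts on quadratic differentials needed for Step 2. In Section \ref{secfamily} we carry out Step 1 and prove Theorem \ref{thmfamily}. Theorems \ref{thmlength} and \ref{thmuniform} are proved in Section \ref{seclength}. A reader who accepts Theorem \ref{thmfamily} may go there directly.

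\section{Quadratic differentials and infinitesimal rigidity}\label{secquad}
A quadratic differential will always mean a meromorphic quadratic differential on $\P^1$. We write $\deg_xf$ for the local degree of $f\in\Rat_d$ at $x$.

\subsection{A characterization of flexible Latt\`es maps}

\begin{lem}\label{lemlattes}
A map $f\in\Rat_d$ is flexible Latt\`es if and only if $f^*q=d\cdot q$ for some quadratic differential $q\neq0$. Any such $q$ has four simple poles, no other poles and no zeros.
\end{lem}

\begin{proof}
Suppose that $f\circ\pi=\pi\circ[n]$ with $\deg\pi=2$, so that $d=n^2$. Let $\omega\neq0$ be a holomorphic $1$-form on $E$. The deck involution of $\pi$ preserves $\omega^2$, so $\omega^2=\pi^*q$ for some $q$. From $[n]^*\omega^2=n^2\omega^2$ we get $f^*q=d\cdot q$.

Conversely, suppose that $f^*q=d\cdot q$ with $q\neq0$. Set $\nu(x):=\ord_xq+2$. Comparing orders gives
$$\nu(x)=\deg_xf\cdot\nu(f(x)).$$
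So the finite set $\Sigma:=\{x\mid\nu(x)\notin\{1,2\}\}$ satisfies $f^{-1}(\Sigma)\subseteq\Sigma$. As $f$ is surjective, it follows that $f$ permutes $\Sigma$ and has local degree $d$ at each point of $\Sigma$. Suppose that $x\in\Sigma$ has period $k$, and set $D:=d^k$. Then $\nu(x)=D\nu(x)$, so $\nu(x)=0$ and $q$ has a double pole at $x$. Pulling back by $f^k$ multiplies the leading coefficient of this pole by $D^2$, whereas $(f^k)^*q=Dq$. This is impossible, so $\Sigma$ is empty. Thus $q$ has no zeros and only simple poles. There are four of them, since the divisor of $q$ has degree $-4$.

Let $\pi:E\to\P^1$ be the double cover branched at these poles. Then $E$ has genus one and $\pi^*q$ has no zeros or poles, so we can write $E=\C/\Gamma$ with $\pi^*q=\dd u^2$. Let $p:\C\to\P^1$ be the map induced by $\pi$. Its group of periods is exactly $\Gamma$, because the deck involution of $\pi$ has fixed points and so is not a translation.

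Near a general point of $\C$, choose a holomorphic function $F$ with $p\circ F=f\circ p$. Pulling back $q$ by both sides gives $(F')^2=d$. Hence $F(u)=nu+b$ with $n=\pm\sqrt d$, and by analytic continuation
$$p(nu+b)=f(p(u))\quad\text{for all }u\in\C.$$
It follows that $n\Gamma\subseteq\Gamma$. Since $n$ is real, applying this to a basis of $\Gamma$ shows that $n$ is an integer. If we move the origin of $E$ to the class of $b/(1-n)$, we obtain $f\circ\pi=\pi\circ[n]$.
\end{proof}

\begin{cor}\label{corclosed}
The set $\FL_d$ is Zariski closed in $\Rat_d$.
\end{cor}

\begin{proof}
Write $f=G/H$ with coprime polynomials $G$ and $H$. By Lemma \ref{lemlattes}, $f\in\FL_d$ if and only if $f^*q=d\cdot q$ for some $q=\dd z^2/P(z)$, where $P=\sum_{i=0}^4p_iz^i\neq0$. This equation reads
$$P\cdot(G'H-GH')^2=d\sum_{i=0}^4p_iG^iH^{4-i}.$$
It is a homogeneous linear system in $p_0,\dots,p_4$. It has a nonzero solution exactly when its $5\times5$ minors vanish, and these are homogeneous polynomials in the coefficients of $G$ and $H$.
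\end{proof}

\subsection{The push-forward operator}
Let $f\in\Rat_d$, and let $X\subset\P^1$ be a finite set which contains the critical points of $f$ and satisfies $f(X)\subseteq X$. Let $Q(X)$ be the finite-dimensional space of quadratic differentials which are holomorphic outside $X$ and have at most simple poles. A holomorphic function on a punctured disk is integrable near the puncture if and only if it has at most a simple pole there. So $Q(X)$ is also the space of holomorphic quadratic differentials $q$ on $\P^1\setminus X$ with $\int|q|<\infty$.

On a disk in $\P^1\setminus X$, let $g_1,\dots,g_d$ be the branches of $f^{-1}$. For $q\in Q(X)$ set
$$f_*q:=\sum_{i=1}^dg_i^*q,\qquad f_*|q|:=\sum_{i=1}^d|g_i^*q|.$$
These define a holomorphic quadratic differential and a continuous density on $\P^1\setminus X$. The triangle inequality and a change of variables give
\begin{equation}\label{eqcontract}
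|f_*q|\leq f_*|q|,\qquad \int f_*|q|=\int|q|.
\end{equation}
In particular $f_*$ maps $Q(X)$ to itself.

\begin{lem}\label{lemcontract}
If $f\notin\FL_d$, then $\id-f_*$ is an automorphism of $Q(X)$.
\end{lem}

\begin{proof}
Otherwise there is $q\neq0$ in $Q(X)$ with $f_*q=q$. The two sides of the inequality in \eqref{eqcontract} then have the same integral, so they are equal everywhere on $\P^1\setminus X$. Take a disk $U\subset\P^1\setminus X$ on which $q$ has no zero. Equality in the triangle inequality shows that each holomorphic function $g_i^*q/q$ on $U$ is real, hence equal to a constant $\kappa_i$, and $\sum_i\kappa_i=1$. We get $q=\kappa_if^*q$ on $g_i(U)$, hence on all of $\P^1$. So the $\kappa_i$ are all equal to $1/d$, and $f^*q=d\cdot q$. By Lemma \ref{lemlattes}, $f\in\FL_d$.
\end{proof}

\subsection{Deformations with finite critical orbits}

\begin{pro}\label{prorigid}
Let $(f_t)_{t\in\D}$ be a holomorphic family in $\Rat_d$ over the unit disk. Let $A$ be a finite set of holomorphic maps $\D\to\P^1$ with pairwise disjoint graphs, which includes the constants $0,1,\infty$. Assume that
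\begin{enumerate}
\item[(i)] for every $a\in A$ there are $b\in A$ and $m\geq1$ such that, for all $t$, the map $f_t$ sends $a(t)$ to $b(t)$ with local degree $m$;
\item[(ii)] the set $X:=\{a(0)\mid a\in A\}$ contains the critical points of $f_0$.
\end{enumerate}
If $f_0\notin\FL_d$, then $\partial_tf_t(z)|_{t=0}=0$ for every $z\in\P^1$.
\end{pro}

\begin{proof}
Write $f:=f_0$, and let a dot denote the derivative in $t$ at $t=0$. Since $\dot f(z)$ is a tangent vector at $f(z)$, the quotient $\eta:=\dot f/f'$ is a well-defined meromorphic vector field on $\P^1$. By (ii), it is holomorphic outside $X$. We must show that $\eta=0$.

Fix a local coordinate centered at each point $x=a(0)$ of $X$. Let $v_x$ be the vector field near $x$ which is constant in this coordinate and has the value $\dot a$ at $x$. For $a,b,m$ as in (i), we have in these coordinates
$$f_t(z)=b(t)+(z-a(t))^mu(t,z),$$
where $u$ is holomorphic and $u(0,0)\neq0$. Differentiating gives $\dot f(z)=\dot b-\dot a\,f'(z)+O(z^m)$. As $f'$ vanishes to order exactly $m-1$, we obtain
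\begin{equation}\label{eqeta}
\eta=f^*v_{f(x)}-v_x+O(z)\quad\text{near }x.
\end{equation}
Here $f^*v:=(v\circ f)/f'$, and $O(z)$ is a holomorphic vector field vanishing at $x$.

The product of a quadratic differential and a vector field is a $1$-form. So we may define a linear form on $Q(X)$ by
$$\ell(q):=\sum_{x\in X}\Res_x(q\cdot v_x).$$
Let $q\in Q(X)$. The poles of $q\cdot\eta$ lie in $X$, and those of $q$ are simple. The residue theorem and \eqref{eqeta} therefore give
$$\ell(q)=\sum_{x\in X}\Res_x(q\cdot f^*v_{f(x)}).$$
We may extend this sum to all $x\in f^{-1}(X)$, because $q\cdot f^*v_{f(x)}$ is holomorphic at the points of $f^{-1}(X)\setminus X$. For $y\in X$, changing variables in the integral over a small circle around $y$ gives
$$\sum_{x\in f^{-1}(y)}\Res_x(q\cdot f^*v_y)=\Res_y(f_*q\cdot v_y).$$
Summing over $y$, we find $\ell(q)=\ell(f_*q)$. Thus $\ell$ vanishes on the image of $\id-f_*$, and $\ell=0$ by Lemma \ref{lemcontract}.

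We have $v_0=v_1=v_\infty=0$. For any other $x\in X$, the differential $\dd z^2/(z(z-1)(z-x))$ has simple poles exactly at $0,1,\infty,x$. Evaluating $\ell$ on it shows that $v_x=0$. By \eqref{eqeta}, the vector field $\eta$ is holomorphic on $\P^1$ and vanishes on $X$. A nonzero holomorphic vector field on $\P^1$ has at most two zeros, so $\eta=0$.
\end{proof}

\section{Families with bounded critical periods}\label{secfamily}

\subsection{Marked points}
Let $(f_t)$ be an algebraic family over a smooth irreducible curve $\La$, with function field $K$. We also view it as an endomorphism $f$ of $\P^1$ defined over $K$. A \emph{marked point} is a morphism $a:\La\to\P^1$, or equivalently an element of $\P^1(K)$. Its image $f(a)$ is the marked point $t\mapsto f_t(a(t))$. Two distinct marked points agree at only finitely many parameters.

We will use three operations on the family. We may delete finitely many parameters. We may make a \emph{base change}, replacing $\La$ by its normalization in a finite extension of $K$; this turns any finitely many given points of $\P^1(\overline K)$ into marked points. Finally, if three marked points are distinct at every parameter, we may conjugate each $f_t$ by the M\"obius transformation sending them to $0,1,\infty$. These operations preserve non-isotriviality, since a non-constant morphism $\La\to\sM_d$ has finite fibers. They do not affect whether a marked point has a finite orbit.

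\begin{lem}\label{lemunit}
There are only finitely many non-constant morphisms $\La\to\P^1\setminus\{0,1,\infty\}$.
\end{lem}

\begin{proof}
Let $\overline\La$ be the smooth completion of $\La$, let $\gamma$ be its genus, and set $S:=\overline\La\setminus\La$. Such a morphism extends to a map $u:\overline\La\to\P^1$, of some degree $D$, with $u^{-1}(\{0,1,\infty\})\subseteq S$. The Riemann--Hurwitz formula gives
$$2\gamma-2\geq-2D+(3D-\#S),$$
so $D$ is bounded. The divisors of $u$ and $1-u$ are supported on $S$ and have coefficients of absolute value at most $D$. Hence there are finitely many possibilities for them.

These two divisors determine $u$. Indeed, if $\tilde u=\alpha u$ and $1-\tilde u=\beta(1-u)$ with constants $\alpha,\beta$, then $(\alpha-\beta)u=1-\beta$. Since $u$ is not constant, $\alpha=\beta=1$.
\end{proof}

\begin{pro}\label{profinite}
Assume that the family is not isotrivial. Let $c$ be a marked point such that $c(t)$ is periodic under $f_t$ for only finitely many $t$. Then the orbit of $c$ under $f$ is finite.
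\end{pro}

\begin{proof}
After deleting parameters, $c(t)$ is never periodic. After a base change, there are marked points $a,b$ with $f(a)=c$ and $f(b)=a$. For every $t$, the points
$$b(t),\ a(t),\ c(t)$$
are distinct, and none of them equals $f_t^n(c(t))$ with $n\geq1$, because any such coincidence would make $c(t)$ periodic. Conjugate so that these three points are $0,1,\infty$. Then each $u_n:=f^n(c)$, $n\geq1$, is a morphism $\La\to\P^1\setminus\{0,1,\infty\}$.

Suppose that the orbit of $c$ is infinite. Then the $u_n$ are pairwise distinct, so by Lemma \ref{lemunit} they are constant for all large $n$. Since $f_t(u_n)=u_{n+1}$ for all $t$, any two members of the family agree at infinitely many points of $\P^1$. They are therefore equal, a contradiction.
\end{proof}

\subsection{Proof of McMullen's theorem}

\begin{proof}[Proof of Theorem \ref{thmfamily}]
Let $(f_t)_{t\in\La}$ have critical periods bounded by $M$. By Corollary \ref{corclosed}, we may pass to an open subset of $\La$ and assume that no $f_t$ is flexible Latt\`es. It suffices to show that the family is isotrivial on each of the finitely many irreducible components of $\La$. Suppose that it is not. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6]{Mum70}. After restricting to such a curve and normalizing it, we may assume that $\La$ is a smooth irreducible curve and that the family is not isotrivial.

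After a base change, there are marked points $c_1,\dots,c_{2d-2}$ whose values at each $t$ are the critical points of $f_t$, listed with multiplicity.

\medskip
\emph{Step 1: each $c_i$ has a finite orbit.}
Suppose that the orbit of $c_i$ is infinite. Then $f^n(c_i)\neq c_i$ for $1\leq n\leq M$, so $c_i(t)$ is periodic of period at most $M$ for only finitely many $t$. By hypothesis, no larger exact period occurs. This contradicts Proposition \ref{profinite}.

\medskip
\emph{Step 2: the family is isotrivial.}
Let $A:=\{f^n(c_i)\mid n\geq0,\ 1\leq i\leq2d-2\}$, a finite set of marked points. If $\#A\leq2$, then each $f_t$ has exactly two critical points, both of local degree $d$, and permutes them. So $f_t$ is conjugate to $z^{d}$ or $z^{-d}$, which is impossible in a non-isotrivial family over an irreducible curve. Hence $\#A\geq3$.

Delete the parameters at which two distinct elements of $A$ agree, and conjugate so that $A$ contains the constants $0,1,\infty$. For $a\in A$, the local degree
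$$\deg_{a(t)}f_t=1+\#\{i\mid c_i=a\}$$
is independent of $t$. So Proposition \ref{prorigid} applies on a coordinate disk around every point of $\La$. It shows that $\partial_tf_t$ vanishes identically. As $\La$ is connected, $f_t$ is independent of $t$, a contradiction.
\end{proof}

\section{Length spectrum as moduli}\label{seclength}

\subsection{Products of multipliers}
For $0\leq k\leq N_n$, let $\sigma_{n,k}(f)$ be the $k$-th elementary symmetric function of $s_n(f)$, with $\sigma_{n,0}=1$. Each $\sigma_{n,k}$ is a regular function on $\Rat_d$ \cite[Section 4.5]{Sil07}. Equivalently, $s_n:\Rat_d\to\C^{N_n}/S_{N_n}$ is a morphism, where $S_{N_n}$ is the symmetric group. The multipliers of $\overline f$ are the complex conjugates of those of $f$, so
$$\sigma_{n,k}(\overline f)=\overline{\sigma_{n,k}(f)}.$$

Let $m(f)$ be the number of periodic points of $f$ whose cycle contains a critical point. It is finite, as there are at most $2d-2$ such cycles. Let $z_n(f)$ be the number of zeros in $s_n(f)$. A fixed point of $f^n$ has multiplier $0$ exactly when its $f$-cycle contains a critical point, and it is then a simple fixed point. This gives two facts:
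\begin{enumerate}
\item[(a)] $z_n(f)\leq m(f)$ for every $n$;
\item[(b)] if $f$ has a critical point of exact period $p$ and $p$ divides $n$, then $p\leq z_n(f)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmlength}]
Let $k_n:=N_n-z_n(g)$ be the number of nonzero elements of $L_n(g)$, and let $r_n>0$ be their product. Set $h_n:=\sigma_{n,k_n}$ and
$$W:=\{(f_1,f_2)\in\Rat_d^2\mid h_n(f_1)h_n(f_2)=r_n^2\text{ for all }n\geq1\}.$$
This is a Zariski closed subset of $\Rat_d^2$.

If $L(f)=L(g)$, then $s_n(f)$ has exactly $k_n$ nonzero elements, and $h_n(f)$ is their product. So $h_n(f)h_n(\overline f)=|h_n(f)|^2=r_n^2$ for all $n$, that is, $(f,\overline f)\in W$.

For any $(f_1,f_2)\in W$ we have $h_n(f_1)\neq0$, so $s_n(f_1)$ has at least $k_n$ nonzero elements. By (a), $z_n(f_1)\leq z_n(g)\leq m(g)$ for all $n$. By (b), every periodic critical point of $f_1$ has exact period at most $m(g)$. Thus the family $W\to\Rat_d$, $(f_1,f_2)\mapsto f_1$, has bounded critical periods. It contains every $f$ with $L(f)=L(g)$, so Theorem \ref{thmfamily} completes the proof.
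\end{proof}

\begin{rem}
From each $L_n(g)$, the proof uses only the number of nonzero lengths and their product.
\end{rem}

We also recover McMullen's theorem as it is stated in \cite[Theorem 1.2]{JX23}, with lengths in place of multipliers.

\begin{cor}
If a non-isotrivial algebraic family over an irreducible variety $\La$ has constant length spectrum, then all its members are flexible Latt\`es.
\end{cor}

\begin{proof}
The set $\{t\mid f_t\notin\FL_d\}$ is Zariski open by Corollary \ref{corclosed}. By Theorem \ref{thmlength}, it lies in finitely many fibers of $t\mapsto\Psi(f_t)$. These are proper closed subsets of the irreducible variety $\La$, so the open set is empty.
\end{proof}

\subsection{The uniform version}
We now let $g$ vary, and pair it with its complex conjugate as well.

\begin{proof}[Proof of Theorem \ref{thmuniform}]
For $n\geq1$, let $R_n$ be the set of $(f_1,f_2,g_1,g_2)\in\Rat_d^4$ for which the multisets $s_n(f_1)$, $s_n(f_2)$, $s_n(g_1)$, $s_n(g_2)$ can be enumerated as $(\alpha_i)$, $(\beta_i)$, $(\gamma_i)$, $(\delta_i)$ in such a way that
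\begin{equation}\label{eqmatch}
\alpha_i\beta_i=\gamma_i\delta_i\quad\text{for }1\leq i\leq N_n-e.
\end{equation}
These equations define a Zariski closed subset of $(\C^{N_n})^4$. Its image under the finite morphism $(\C^{N_n})^4\to(\C^{N_n}/S_{N_n})^4$ is closed, and $R_n$ is the preimage of this image under a morphism. So $R_n$ is Zariski closed. By Noetherianity, there is $n_0$ such that
$$R:=\bigcap_{n\in I}R_n=\bigcap_{n\in I,\ n\leq n_0}R_n.$$

Let $(f_1,f_2,g_1,g_2)\in R$. By \eqref{eqmatch} and (a), for every $n\in I$ we have
$$z_n(f_1)\leq e+m(g_1)+m(g_2).$$
Every positive integer divides an element of $I$. So by (b), the same number bounds the exact periods of the periodic critical points of $f_1$. Hence Theorem \ref{thmfamily} applies to the family $f_1$ over each fiber of the projection $R\to\Rat_d^2$ to $(g_1,g_2)$. It shows that the set
$$T:=\{(\Psi(f_1),g_1,g_2)\mid(f_1,f_2,g_1,g_2)\in R,\ f_1\notin\FL_d\}\subseteq\sM_d\times\Rat_d^2$$
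has finite fibers over $\Rat_d^2$.

By Corollary \ref{corclosed} and Chevalley's theorem, $T$ is a finite union of locally closed subvarieties. If a morphism of varieties has finite fibers, then their cardinalities are bounded. So there is $B$ such that every fiber of $T\to\Rat_d^2$ has at most $B$ points.

Set $N:=\max\{n_0,B\}$, and let $f$ and $g$ be as in the statement. For $n\in I$ with $n\leq n_0$, enumerate $s_n(f)=(\alpha_i)$ and $s_n(g)=(\gamma_i)$ so that $|\alpha_i|=|\gamma_i|$ for $i\leq N_n-e$. Taking $\beta_i=\overline{\alpha_i}$ and $\delta_i=\overline{\gamma_i}$ shows that $(f,\overline f,g,\overline g)\in R_n$. Hence this point lies in $R$, and $\Psi(f)$ belongs to the fiber of $T$ over $(g,\overline g)$. That fiber has at most $N$ points.
\end{proof}

\end{document}
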